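\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{openproblem}{Open problem}

\title{On Gr\"unbaum's problem near the Jung radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A23, 94A34, 94B65.}
\keywords{Gr\"unbaum's covering problem, Jung's theorem, spherical caps, rate-distortion, symmetric tensors.}

\begin{document}

\begin{abstract}
By Jung's theorem, a set of diameter $1$ in $\R^n$ fits in one ball of squared radius $1/2$. The method of Bourgain and Lindenstrauss covers it by $\exp(O(n\eps))$ balls of squared radius $1/2-\eps$. Up to a constant in the exponent, this is also the cost of covering the whole Jung ball. We gain a power of $\eps$: for all $n\ge2$ and $0<\eps\le1/4$,
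\[
n^C\exp\bigl(Cn\eps^{5/4}\log(1/\eps)\bigr)
\]
balls suffice. In such a bound $5/4$ cannot be replaced by any number larger than $3/2$.

We also determine, up to an absolute constant, the rate-distortion supremum associated with this covering problem. Over alphabets of every dimension it has order $\eps^2\log(1/\eps)$, and this order is attained by hypersimplices.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded set $A\subset\R^n$, write $N_{\rm cov}(A,r)$ for the least number of closed Euclidean balls of radius $r$ that cover $A$. Jung's theorem~\cite{J} says that a set of diameter $1$ lies in a ball of squared radius $\frac12-\frac1{2n+2}$. We are interested in the cost of using smaller balls, that is, in
\[
g_n(\eps):=\sup_{A\subset\R^n,\ \diam A=1}N_{\rm cov}\bigl(A,\sqrt{1/2-\eps}\,\bigr),
\qquad 0<\eps\le1/4.
\]
Gr\"unbaum's problem~\cite{G} on covering by balls of the same diameter is the case $\eps=1/4$. Throughout, logarithms are natural and $C$ denotes an absolute constant.

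Covering the entire Jung ball takes $\exp(n(\eps+O(\eps^2))+o(n))$ balls. Bourgain and Lindenstrauss~\cite{BL} used the diameter condition a second time to prove $g_n(1/4)\le(\sqrt{3/2}+o(1))^n$. Bikeev and Raigorodskii~\cite{BR} carried their argument over to balls of diameter $b\le1$, obtaining the base $\sqrt{1/b^2+1/2}$; see~\cite{BVR} for a recent account. In our notation, the rate produced by this method is
\begin{equation}\label{eq:BL}
\frac12\log\frac{1-\eps}{1-2\eps}=\frac\eps2+O(\eps^2).
\end{equation}
So near the Jung radius it saves only a factor of $2$ in the exponent. Lower bounds have come from random spherical sets~\cite{ABP} and, more recently, from the permutation-invariant sets of Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}, who showed that $g_n(1/4)\ge(1.1602-o(1))^n$. For small $\eps$ their hypersimplex construction gives a rate of order $\eps^2\log(1/\eps)$. Thus even the order of magnitude of the growth rate is unknown.

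Our main result shows that the linear order in~\eqref{eq:BL} is not the true one.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $0<\eps\le1/4$,
\[
\log g_n(\eps)\le Cn\eps^{5/4}\log(1/\eps)+C\log n.
\]
\end{theorem}

Theorem~\ref{thm:main} follows from a statement about measures on the sphere. For an arbitrary probability measure on $S^{n-1}$, averaging over $u$ gives a cap $\{x:\ip xu\ge w\}$ of measure roughly $e^{-nw^2/2}$, and the uniform measure shows that no more can be said. If the support contains no markedly obtuse pair, then there is a much heavier cap.

\begin{theorem}\label{thm:caps}
Let $0<w\le1/100$, $n\ge w^{-2}$ and $J=\lceil2\cdot10^4\,nw^{5/2}\rceil$. Let $\mu$ be a finitely supported probability measure on $S^{n-1}$ such that
\begin{equation}\label{eq:acute}
\ip xy\ge-w^2\qquad\text{for all }x,y\in\supp\mu.
\end{equation}
Then there is $u\in S^{n-1}$ with $\mu\{x:\ip xu\ge w\}\ge w^{2J+1}$.
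\end{theorem}

Two examples limit further improvements.

\begin{proposition}\label{prop:lower}
{\rm(a)} For every fixed $0<\eps\le1/4$,
\[
\liminf_{n\to\infty}\frac1n\log g_n(\eps)\ge\eps^2\log(1/\eps).
\]
{\rm(b)} If $d\ge4$, $n=d(d+1)/2-1$ and $\eps=1/d$, then $\log g_n(\eps)\ge n\eps^{3/2}/8$. Consequently, Theorem~\ref{thm:main} becomes false if $5/4$ is replaced by a number larger than $3/2$.
\end{proposition}

Part (a) uses the hypersimplex of~\cite{ABPR}. It was shown there that the growth rate for permutation-invariant sets is a scalar rate-distortion supremum. A natural way to look for better examples is to permute blocks of coordinates, which leads to vector alphabets. For a finitely supported random vector $X$ in $\R^m$, put
\[
D(X)=\sup\E|X_1-X_2|^2,\qquad
R_X(\Delta)=\inf\{I(X;Y):\ \E|X-Y|^2\le\Delta\},
\]
where $(X_1,X_2)$ runs over the couplings of $X$ with itself and $I$ is mutual information. Define
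\[
\alpha_m(\eps):=\frac1m\sup\{R_X(1/2-\eps):\ X\text{ takes values in }\R^m,\ D(X)\le1\}.
\]
The constant $\alpha_0$ of~\cite{ABPR} is $\alpha_1(1/4)$. For this supremum we find the exact order, uniformly in the block size.

\begin{theorem}\label{thm:rd}
For all $0<\eps\le1/4$,
\[
\eps^2\log(1/\eps)\le\alpha_1(\eps)\le\sup_{m\ge1}\alpha_m(\eps)\le C\eps^2\log(1/\eps).
\]
\end{theorem}

Theorem~\ref{thm:rd} controls the average squared distance to a center, whereas a covering must control the largest distance. For this reason it does not bound $g_n(\eps)$. Our results do not determine the correct power of $\eps$ for $g_n(\eps)$, and the constant in Theorem~\ref{thm:main} is too large to give new information at $\eps=1/4$.

\begin{openproblem}
Is $\limsup_{n\to\infty}\frac1n\log g_n(\eps)$ of order $\eps^2\log(1/\eps)$? Does Theorem~\ref{thm:main} hold with $3/2$ in place of $5/4$?
\end{openproblem}

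To prove Theorem~\ref{thm:caps}, we test~\eqref{eq:acute} against kernels $\Tr(M_xM_y)$, where the $M_x$ are positive semidefinite operators on polynomials of two consecutive degrees. Kernels built from low-degree polynomials go back to the linear programming bound of Kabatiansky and Levenshtein~\cite{KL}. Quantum measurements have recently been used in bounds for codes by Alrabiah and Guruswami~\cite{AG}; see also Salmon~\cite{S}. Those bounds assume an upper estimate on inner products, while we have a lower estimate, and our operators are adapted to $\mu$. They are normalized by the derivative of the operator logarithm, as in the decoder of Beigi and Tomamichel~\cite{BT}. They also involve a planted point, in the spirit of the proof of the spread lemma in~\cite{MNSZ}. The gain of a power comes from lowering the degree, which damps the diagonal blocks of $M_x$ faster than the off-diagonal block.

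Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:caps}, and Section~\ref{sec:caps} proves Theorem~\ref{thm:caps}. The examples are treated in Section~\ref{sec:examples}. Section~\ref{sec:rd} contains the proof of Theorem~\ref{thm:rd}.

\section{From heavy caps to coverings}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:caps}]
Let $\diam A=1$. By Jung's theorem we may assume that $A\subset B(0,1/\sqrt2)$ and that $\eps>1/(2n+2)$. The ball $B(0,1/\sqrt2)$ is covered by $4^n$ balls of radius $1/2$, so we may also assume that $\eps\le10^{-5}$. Put $w=\sqrt{8\eps}$. Then $w\le1/100$ and $nw^2\ge1$. Let $J$ be as in Theorem~\ref{thm:caps}, and put $p=w^{2J+1}/2$.

We claim that for every finite non-empty $S\subset A$, some ball of squared radius $1/2-2\eps$ contains at least $p|S|$ points of $S$. This is clear if half of the points satisfy $|x|^2\le1/2-2\eps$. Otherwise, let $S'$ consist of the remaining points. For $x,y\in S'$ we have $|x|,|y|\ge1/2$ and
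\[
2\ip xy=|x|^2+|y|^2-|x-y|^2\ge-4\eps.
\]
Hence the law of $x/|x|$, for $x$ uniform in $S'$, satisfies~\eqref{eq:acute}. By Theorem~\ref{thm:caps}, there is a unit vector $u$ such that $\ip xu\ge w|x|\ge w/2$ for at least $p|S|$ points $x\in S'$. Each of them satisfies
\[
\Bigl|x-\frac w2u\Bigr|^2\le\frac12-\frac{w^2}2+\frac{w^2}4=\frac12-2\eps,
\]
which proves the claim.

Now take an $\eps/2$-net $S\subset A$ with $|S|\le(4/\eps)^n$. Applying the claim repeatedly to the uncovered points, we cover $S$ by at most $1+p^{-1}n\log(4/\eps)$ balls. Since $\sqrt{1/2-2\eps}+\eps/2\le\sqrt{1/2-\eps}$, the concentric balls of radius $\sqrt{1/2-\eps}$ cover $A$. Finally, $J\le Cn\eps^{5/4}+1$ and $\log(1/\eps)\le C\log n$, which gives the stated bound.
\end{proof}

\section{Operators on homogeneous polynomials}\label{sec:caps}

In this section we prove Theorem~\ref{thm:caps}. The letters $x,y$ denote independent points with law $\mu$, and $\E$ is the expectation over them. Put $t=w^{-2}$, and suppose for a contradiction that
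\begin{equation}\label{eq:light}
\mu\{x:\ip xu\ge w\}\le wt^{-J}\qquad\text{for all }u\in S^{n-1}.
\end{equation}
For a function $h$ on $\supp\mu$, split $\E[h(x)\ip xu]$ according to whether $x$ lies in this cap. This shows that
\begin{equation}\label{eq:density}
0\le h\le t^J\,\E h\quad\Longrightarrow\quad\bigl|\E[h(x)x]\bigr|\le2w\,\E h.
\end{equation}

\subsection{Setup}
Let $V_k$ be the space of real homogeneous polynomials of degree $k$ in $z_1,\dots,z_n$, with the inner product for which the monomials $z^\beta/\sqrt{\beta!}$ are orthonormal. This inner product is invariant under orthogonal changes of coordinates. The dimensions $d_k=\dim V_k$ satisfy
\begin{equation}\label{eq:dim}
(k+1)d_{k+1}=(n+k)d_k.
\end{equation}
For $v\in\R^n$, let $a_v$ be differentiation in the direction $v$. Its adjoint $a_v^*$ is multiplication by $\ip vz$. Writing $a_i=a_{e_i}$, we have
\begin{equation}\label{eq:ccr}
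a_ia_j^*-a_j^*a_i=\delta_{ij},\qquad
\sum_ia_i^*a_i=k,\qquad\sum_ia_ia_i^*=n+k\qquad\text{on }V_k.
\end{equation}
For a unit vector $v$ put $N_v=a_v^*a_v$. In orthonormal coordinates with $e_1=v$, this operator multiplies $z^\beta$ by $\beta_1$.

On $\End V_k$ we use the trace $\Tr$, the normalized trace $\tau_k=\Tr/d_k$, and the norm $\|T\|_k^2=\tau_k(TT^*)$. By symmetry, $\tau_k(N_v)=k/n$. The symbol $\preceq$ refers to the positive semidefinite order, and $[S,T]=ST-TS$.

Put $\Lambda(T)=\sum_ia_iTa_i^*$. Up to normalization, this is the partial trace on symmetric tensors. The following computation is standard.

\begin{lemma}\label{lem:contraction}
The map $T\mapsto T'=\Lambda(T)/(n+k)$ from $\End V_{k+1}$ to $\End V_k$ preserves the identity and the normalized trace. If $\tau_{k+1}(T)=0$, then
\[
\|T'\|_k^2\le\frac{k(n+k+1)}{(k+1)(n+k)}\,\|T\|_{k+1}^2.
\]
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:dim} and~\eqref{eq:ccr}. With respect to $\Tr(ST^*)$, the adjoint of $\Lambda$ is $\Lambda^*(T)=\sum_ia_i^*Ta_i$. Both maps send traceless operators to traceless operators. For $T\in\End V_k$,
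\[
\Lambda\Lambda^*(T)=\sum_{i,j}(\delta_{ij}+a_j^*a_i)\,T\,(\delta_{ij}+a_i^*a_j)=(n+2k)T+\Lambda^*\Lambda(T).
\]
Let $\lambda_k$ be the squared norm of $\Lambda$ on the traceless part of $\End V_{k+1}$. Then $\lambda_0=0$ and $\lambda_k=\lambda_{k-1}+n+2k$, so $\lambda_k=k(n+k+1)$. The factor in the statement equals $\lambda_kd_{k+1}/((n+k)^2d_k)$.
\end{proof}

An \emph{admissible family of degree $l$} is a family of block operators
\[
M_x=\begin{pmatrix}P_x&R_x\\R_x^*&Q_x\end{pmatrix}\succeq0\quad\text{on }V_l\oplus V_{l+1},\qquad x\in\supp\mu,
\]
such that $\E P_x=I$ and $\E Q_x=I$. We call it \emph{bounded} if $P_x\preceq t^JI$ and $Q_x\preceq t^JI$ for all $x$. Write $\widetilde P_i=\E[x_iP_x]$, and define $\widetilde Q_i$ and $\widetilde R_i$ in the same way. The \emph{correlation} of the family is
\[
\sigma(M):=\frac1{\sqrt{n+l}}\sum_{i=1}^n\tau_l(\widetilde R_ia_i^*).
\]
We shall show that every bounded admissible family has small correlation, and then construct one whose correlation is too large.

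\subsection{The upper bound for the correlation}
This is the only step that uses~\eqref{eq:acute}.

\begin{lemma}\label{lem:upper}
Every bounded admissible family of degree $l\le n$ satisfies
\[
|\sigma(M)|\le5\left(\frac{nw^3}{l+1}\right)^{1/4}.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:density} to $h(x)=\tau_l(P_x)$ and, for each fixed $y$, to $h(x)=\tau_l(P_xP_y)$. This gives
\begin{equation}\label{eq:before}
\sum_i\tau_l(\widetilde P_i)^2\le4w^2,\qquad
\sum_i\|\widetilde P_i\|_l^2=\E\bigl[\ip xy\,\tau_l(P_xP_y)\bigr]\le2w.
\end{equation}
The same bounds hold for $Q$.

Next we lower the degree. From an admissible family of degree $j+1$ we obtain one of degree $j$ by setting
\[
P_x'=\frac{\Lambda(P_x)}{n+j},\qquad
R_x'=\frac{\Lambda(R_x)}{\sqrt{(n+j)(n+j+1)}},\qquad
Q_x'=\frac{\Lambda(Q_x)}{n+j+1}.
\]
Indeed, $M_x'$ is a sum of operators of the form $KM_xK^*$, and the normalization is preserved by Lemma~\ref{lem:contraction}. Since the $a_i^*$ commute,
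\[
\Tr\bigl(\Lambda(\widetilde R_i)a_i^*\bigr)=\sum_m\Tr(\widetilde R_ia_i^*a_m^*a_m)=(j+1)\Tr(\widetilde R_ia_i^*).
\]
Together with~\eqref{eq:dim}, this shows that $\sigma(M')=\sigma(M)$.

Lower the given family to degree $k=\lfloor wl\rfloor$, and from now on let $P,Q,R$ denote the resulting blocks. Put $\theta=(k+1)/(l+1)$, and note that $\theta\ge w/2$. The factors in Lemma~\ref{lem:contraction} telescope. The squared norms of the traceless parts of $\widetilde P_i$ and $\widetilde Q_i$ are therefore multiplied by at most
\[
\frac{k(n+l)}{l(n+k)}\le2w\qquad\text{and}\qquad\frac{(k+1)(n+l+1)}{(l+1)(n+k+1)}\le2\theta,
\]
respectively. (If $l=0$, then $\widetilde P_i$ has no traceless part.) By~\eqref{eq:before},
\[
\sum_i\|\widetilde P_i\|_k^2\le8w^2,\qquad\sum_i\|\widetilde Q_i\|_{k+1}^2\le4w^2+4w\theta.
\]
Condition~\eqref{eq:acute} gives $|\ip xy|\le\ip xy+2w^2$. The kernels $\tau_k(P_xP_y)$ and $\tau_{k+1}(Q_xQ_y)$ are non-negative and have mean $1$. Hence
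\begin{equation}\label{eq:after}
\E\bigl[|\ip xy|\,\tau_k(P_xP_y)\bigr]\le10w^2,\qquad
\E\bigl[|\ip xy|\,\tau_{k+1}(Q_xQ_y)\bigr]\le16w\theta.
\end{equation}

For $s\in\R$, let $K=sI\oplus I$. Then
\[
0\le\Tr(M_xKM_yK)=s^2\Tr(P_xP_y)+2s\Tr(R_xR_y^*)+\Tr(Q_xQ_y),
\]
so $\Tr(R_xR_y^*)^2\le\Tr(P_xP_y)\Tr(Q_xQ_y)$. We use this together with $\sum_i\tau_k(a_ia_i^*)=n+k$, the bounds~\eqref{eq:after}, and two applications of the Cauchy--Schwarz inequality:
\[
\sigma(M)^2\le\sum_i\tau_k(\widetilde R_i\widetilde R_i^*)
=\E\bigl[\ip xy\,\tau_k(R_xR_y^*)\bigr]
\le\left(\frac{d_{k+1}}{d_k}\cdot160\,w^3\theta\right)^{1/2}.
\]
Since $d_{k+1}/d_k\le2n/(k+1)$, we obtain $\sigma(M)^4\le320\,nw^3/(l+1)$.
\end{proof}

\subsection{A family with large correlation}
Let $f(m)=t^{\min(m,J)}$, and define the degree-preserving operators
\[
Z_x=f(N_x),\qquad Z=\E Z_x,\qquad F=\log Z.
\]
Then $I\preceq Z\preceq t^JI$ and $0\preceq F\preceq(J\log t)I$.

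For a unit vector $y$, choose orthonormal coordinates with $e_1=y$. Let $U_y\colon V_l\to V_{l+J}$, $l\ge0$, be the isometry sending the normalized monomial with exponent $\beta$ to the one with exponent $\beta+Je_1$. Both $U_y$ and $U_y^*$ commute with $a_v$ for $v\perp y$. Moreover, $U_yU_y^*$ is the projection onto the sum of the eigenspaces of $N_y$ with eigenvalue at least $J$. Put
\[
\varphi_l:=\E\,\tau_l(U_y^*FU_y),\qquad\kappa:=\frac1{\sqrt{Jt}}=\frac w{\sqrt J},\qquad L:=\lceil20nw^2\rceil.
\]
Our assumptions give $L\le21nw^2\le n$. We first show that $\varphi_l$ grows substantially between $l=0$ and $l=L$.

\begin{lemma}\label{lem:growth}
We have $\varphi_0\le J\log3$ and $\varphi_L\ge J\log10$.
\end{lemma}

\begin{proof}
Let $p_y=U_y1=\ip yz^J/\sqrt{J!}$. By the binomial theorem, the squared norms of the projections of $p_y$ onto the eigenspaces of $N_x$ form the binomial distribution with parameters $J$ and $\ip xy^2$. Thus
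\[
\ip{p_y}{Z_xp_y}=\bigl(1+(t-1)\ip xy^2\bigr)^J.
\]
This is at most $2^J$ when $|\ip xy|\le w$, and it never exceeds $t^J$. By Jensen's inequality and~\eqref{eq:light} with $u=\pm y$,
\[
\ip{p_y}{Fp_y}\le\log\ip{p_y}{Zp_y}\le\log(2^J+2w)\le J\log3.
\]
Averaging over $y$ gives the first bound.

For the second, consider $\omega=d_L^{-1}\,\E\,U_yU_y^*$ on $V_{L+J}$. This operator is positive semidefinite and has trace $1$, so $\Tr(\omega\log\omega)\ge-\log d_{L+J}$. Since $Z_y\succeq t^JU_yU_y^*$, we have $Z\succeq t^Jd_L\omega$. The logarithm is operator monotone (if $\omega$ is singular, add $\delta I$ to both sides and let $\delta\downarrow0$). Therefore
\[
\varphi_L=\Tr(\omega\log Z)\ge J\log t+\log d_L-\log d_{L+J}.
\]
By~\eqref{eq:dim}, $d_{L+J}/d_L\le(1+n/L)^J\le(2n/L)^J\le(t/10)^J$.
\end{proof}

Each increment of $\varphi_l$ yields a correlation.

\begin{lemma}\label{lem:construction}
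For every $l\ge0$ there is a bounded admissible family $M$ of degree $l$ with
\[
\frac{\sigma(M)}{\kappa\sqrt{n+l}}\ge\varphi_{l+1}-\varphi_l-\frac{J\log t+\kappa^{-1}}n.
\]
\end{lemma}

\begin{proof}
Put $B_x=\kappa\bigl(f(N_x+1)-f(N_x)\bigr)a_x$. We have $a_xf(N_x)=f(N_x+1)a_x$, and $a_v$ commutes with $N_x$ for $v\perp x$. Hence
\begin{equation}\label{eq:gradient}
x_iB_x=\kappa[a_i,Z_x].
\end{equation}
We claim that, for every $k$,
\begin{equation}\label{eq:block}
\begin{pmatrix}Z_x&B_x\\B_x^*&Z_x\end{pmatrix}\succeq0\qquad\text{on }V_k\oplus V_{k+1}.
\end{equation}
In the monomial basis with $e_1=x$, this operator is a direct sum of positive scalars and of $2\times2$ matrices. The latter have diagonal entries $f(m)$ and $f(m+1)$, and off-diagonal entry $\kappa(f(m+1)-f(m))\sqrt{m+1}$. The off-diagonal entry vanishes if $m\ge J$. If $m<J$, its square is at most $\kappa^2t^{2m+2}J=f(m)f(m+1)$. This proves~\eqref{eq:block}.

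Let
\[
\Psi(T)=\int_0^\infty(Z+s)^{-1}\,T\,(Z+s)^{-1}\,ds.
\]
Then $\Psi(Z)=I$ and $\Psi(I)=Z^{-1}\preceq I$. The formula $\log Z=\int_0^\infty\bigl((1+s)^{-1}-(Z+s)^{-1}\bigr)ds$ gives
\begin{equation}\label{eq:dlog}
\Psi([a_i,Z])=\int_0^\infty\bigl((Z+s)^{-1}a_i-a_i(Z+s)^{-1}\bigr)\,ds=[a_i,F].
\end{equation}
For each $y$, apply the map $T\mapsto U_y^*\Psi(T)U_y$ to all four blocks of~\eqref{eq:block} with $k=l+J$, and call the result $M_x^y$. This operation preserves positive semidefiniteness. By the two properties of $\Psi$ noted above, $M^y$ is a bounded admissible family of degree $l$. So is its average $M$ over $y$, and $\sigma(M)=\E\,\sigma(M^y)$.

Fix $y$. By~\eqref{eq:gradient} and~\eqref{eq:dlog}, the family $M^y$ has
\[
\widetilde R_i=\kappa\,U_y^*[a_i,F]U_y.
\]
The correlation does not depend on the orthonormal basis, so we may take $e_1=y$. Put $H=U_y^*FU_y$, so that $0\preceq H\preceq(J\log t)I$. For $i\ge2$ we have $\widetilde R_i=\kappa[a_i,H]$. Using~\eqref{eq:dim} and~\eqref{eq:ccr}, we get
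\begin{align*}
\frac1{\kappa(n+l)}\sum_{i\ge2}\tau_l(\widetilde R_ia_i^*)
&=\tau_{l+1}\left(H\,\frac{l+1-N_y}{l+1}\right)-\tau_l\left(H\,\frac{n+l-1-N_y}{n+l}\right)\\
&\ge\tau_{l+1}(H)-\frac{J\log t}n-\tau_l(H).
\end{align*}
It remains to bound the term $i=1$. For unit vectors $p\in V_l$ and $q\in V_{l+1}$, positivity of $M_x^y$ gives $2|\ip p{R_xq}|\le\ip p{P_xp}+\ip q{Q_xq}$. Averaging over $x$ and using $|x_1|\le1$, we see that $\widetilde R_1$ has operator norm at most $1$. Hence
\[
\frac{|\tau_l(\widetilde R_1a_1^*)|}{\kappa(n+l)}\le\frac{\tau_l(a_1a_1^*)^{1/2}}{\kappa(n+l)}=\frac1{\kappa\sqrt{n(n+l)}}\le\frac1{\kappa n}.
\]
Add the two estimates and average over $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
Lemmas~\ref{lem:upper} and~\ref{lem:construction} give, for $0\le l<L$,
\[
\varphi_{l+1}-\varphi_l\le\frac{J\log t+\kappa^{-1}}n+\frac5{\kappa\sqrt n}\left(\frac{nw^3}{l+1}\right)^{1/4}.
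\]
Sum over $l$, using $\sum_{l<L}(l+1)^{-1/4}\le\frac43L^{3/4}$ and $L\le21nw^2$. By Lemma~\ref{lem:growth},
\[
J<\varphi_L-\varphi_0\le J\bigl(42w^2\log(1/w)+21w\bigr)+66\sqrt{Jn}\,w^{5/4}.
\]
For $w\le1/100$ the expression in parentheses is less than $1/2$. Thus $J<132^2\,nw^{5/2}$, contrary to the choice of $J$. So~\eqref{eq:light} fails for some $u$.
\end{proof}

\section{The hypersimplex and the Veronese variety}\label{sec:examples}

Define $\eta$ on $[0,1/4]$ by
\[
\eta(r(1-r))=-r\log r-(1-r)\log(1-r),\qquad0\le r\le1.
\]
It is shown in~\cite[Section~2]{ABPR} that $\eta$ is increasing and concave. Consequently, for $0<\eps\le1/4$,
\begin{equation}\label{eq:eta}
\eta(\eps-\eps^2)-\eta(\eps-2\eps^2)\ge\eps^2\eta'(\eps-\eps^2)
=\frac{\eps^2}{1-2\eps}\log\frac{1-\eps}\eps\ge\eps^2\log\frac1\eps.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) This is the argument of~\cite{ABPR} at a different radius. Let $k=\lfloor\eps n\rfloor$, and let $A\subset\{0,1\}^n$ consist of the vectors with $k$ ones. Then $(\diam A)^2=2k$ and $\log|A|=n\eta(\eps-\eps^2)+o(n)$. Let $S$ be a non-empty intersection of $A$ with a ball of squared radius $2k(1/2-\eps)$, and let $r_j$ be the mean of the $j$-th coordinate on $S$. The variance of a uniform point of $S$ is $\sum_jr_j(1-r_j)$, and it is at most the squared radius, hence at most $n(\eps-2\eps^2)$. Subadditivity of entropy and Jensen's inequality give
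\[
\log|S|\le\sum_j\eta(r_j(1-r_j))\le n\eta(\eps-2\eps^2).
\]
Now use~\eqref{eq:eta}.

(b) We use the quadratic embedding familiar from the work of Kahn and Kalai~\cite{KK}; the case $d=3$ was applied to Gr\"unbaum's problem in~\cite{ABPR5}. Identify $\R^n$ with the traceless symmetric $d\times d$ matrices, equipped with the Hilbert--Schmidt norm, and put
\[
x_v=\frac{vv^{\mathsf T}-I/d}{\sqrt2},\qquad v\in S^{d-1}.
\]
These points form a set of diameter $1$, and $|x_v|^2=\frac12-\frac1{2d}$. Consider a ball of squared radius $\frac12-\frac1d$ centered at $\lambda Y$, where $\lambda\ge0$ and $|Y|=1$. If it contains $x_v$, then $2\lambda\ip{x_v}Y\ge\lambda^2+\frac1{2d}$, and therefore $v^{\mathsf T}Yv\ge d^{-1/2}$.

Let $s_1,\dots,s_d$ be the eigenvalues of $(Y-d^{-1/2}I)/2$. Then $s_i\le1/2$, $\sum s_i=-\sqrt d/2$ and $\sum s_i^2=1/2$. Let $\xi_1,\dots,\xi_d$ be independent standard Gaussians. For uniform $v$, the probability that $x_v$ lies in the ball is at most
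\[
\mathbb P\Bigl(\sum_is_i\xi_i^2\ge0\Bigr)\le\E\,e^{\frac12\sum s_i\xi_i^2}=\prod_i(1-s_i)^{-1/2}\le e^{(1-\sqrt d)/4},
\]
where we used $-\log(1-s)\le s+s^2$ for $s\le1/2$. Thus $\log g_n(\eps)\ge(\sqrt d-1)/4\ge n\eps^{3/2}/8$. For any $\gamma>3/2$ we have $n\eps^\gamma\log(1/\eps)+\log n=o(\sqrt d)$, which proves the last assertion.
\end{proof}

\section{The rate-distortion supremum}\label{sec:rd}

The upper bound in Theorem~\ref{thm:rd} combines the idea of comparing two opposite directions, taken from~\cite{BL}, with Eldan's stochastic localization~\cite{E} in its information-theoretic form~\cite{EM}. We recall the facts that are needed.

Let $G$ be a standard Gaussian vector in $\R^m$, independent of a finitely supported $X$, and let $Y_t=tX+\sqrt t\,G$. Let $b_t(y)$ and $\Sigma_t(y)$ be the mean and the covariance matrix of $X$ given $Y_t=y$. Put $v(t)=\E|X-b_t(Y_t)|^2=\E\Tr\Sigma_t(Y_t)$. Then
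\begin{equation}\label{eq:localization}
\nabla b_t=\Sigma_t,\qquad v'(t)=-\E\Tr\bigl(\Sigma_t(Y_t)^2\bigr),\qquad I(X;Y_t)\le\frac t2\,\E|X|^2.
\end{equation}

For positive definite matrices put $\mathcal D(A\|B)=\Tr A(\log A-\log B)$, and let $\|\cdot\|_1$ be the trace norm. We use three standard facts; see~\cite{W}. First, $\mathcal D$ is jointly convex. Second, Pinsker's inequality, applied to block-diagonal states, gives $(\E\|A-B\|_1)^2\le2v\,\E\,\mathcal D(A\|B)$ for random matrices with $\E\Tr A=\E\Tr B=v$. Third, the Powers--St\o rmer inequality states that $2\Tr(A^{1/2}B^{1/2})\ge\Tr A+\Tr B-\|A-B\|_1$.

\begin{lemma}\label{lem:localization}
Suppose that $\E X=0$, $\E|X|^2\le1/2$, the support of $X$ spans $\R^m$, and $\E\ip{X_1}{X_2}\ge-\eps$ for every coupling of $X$ with itself. Put $K=\lceil8\log(1/\eps)\rceil$ and $T=200mK\eps$. Then $v(T)\le1/4$.
\end{lemma}

\begin{proof}
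Suppose not. By~\eqref{eq:localization}, there is $t\in[T/2,T]$ with $v:=v(t)>1/4$ and $\E\Tr(\Sigma_t(Y_t)^2)\le1/(2T)$. Average over $X$ only, setting
\[
b(g)=\E\,b_t(tX+\sqrt t\,g),\qquad S(g)=\E\,\Sigma_t(tX+\sqrt t\,g).
\]
Then $\nabla b=\sqrt t\,S$, the matrix $S(g)$ is positive definite, and
\[
\E\,b(G)=0,\qquad\E\Tr S(G)=v,\qquad\E\Tr\bigl(S(G)^2\bigr)\le\frac1{2T}.
\]

Let $G,G'$ be standard Gaussian vectors with cross-covariance $-\rho I$, and put $\psi(\rho)=\E\ip{b(G)}{b(G')}$. Take copies $X',X''$ of $X$, independent of each other and of $(G,G')$. Independently sample $X_1$ and $X_2$ from the conditional laws of $X$ corresponding to the observations $tX'+\sqrt t\,G$ and $tX''+\sqrt t\,G'$. This is a coupling of $X$ with itself, so
\begin{equation}\label{eq:psi}
\psi(\rho)=\E\ip{X_1}{X_2}\ge-\eps.
\end{equation}
Also $\psi(0)=0$. With $S_\rho(g)=\E\,S(\sqrt\rho\,g+\sqrt{1-\rho}\,G)$, Gaussian integration by parts gives
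\begin{equation}\label{eq:psiprime}
\psi'(\rho)=-t\,\E\Tr\bigl(S(G)S(G')\bigr)=-t\,\E\Tr\bigl(S_\rho(G)S_\rho(-G)\bigr).
\end{equation}

We show that $S_\rho(G)$ is close to $\bar S=\E\,S(G)$ when $\rho\le1/K$. By Jensen's inequality, $\E\Tr(S\log S)\le v\log(\E\Tr(S^2)/v)$ and $\Tr(\bar S\log\bar S)\ge v\log(v/m)$. Hence
\[
\E\,\mathcal D(S(G)\|\bar S)\le v\log(8m/T)\le v\log(1/\eps).
\]
Write $G=K^{-1/2}(G_1+\dots+G_K)$ with independent standard Gaussian vectors $G_j$, and let $W_j=\E[S(G)\mid G_1,\dots,G_j]$. Then
\[
\E\,\mathcal D(S(G)\|\bar S)=\sum_{j=1}^K\E\,\mathcal D(W_j\|W_{j-1})\ge K\,\E\,\mathcal D(S_{1/K}(G)\|\bar S).
\]
The equality telescopes because $(W_j)$ is a martingale. The inequality is joint convexity, applied to the average over $G_1,\dots,G_{j-1}$. For $\rho\le1/K$, the field $S_\rho$ is a further conditional average of $S_{1/K}$. Thus $\E\,\mathcal D(S_\rho(G)\|\bar S)\le v/8$, and Pinsker's inequality gives $\E\|S_\rho(G)-\bar S\|_1\le v/2$.

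Put $A=S_\rho(G)$ and $B=S_\rho(-G)$. Then $\E\|A-B\|_1\le v$, so the Powers--St\o rmer inequality gives $\E\Tr(A^{1/2}B^{1/2})\ge v/2>1/8$. Since $\Tr(AB)$ is the squared Hilbert--Schmidt norm of $A^{1/2}B^{1/2}$,
\[
\E\Tr(AB)\ge\frac1m\,\E\bigl(\Tr(A^{1/2}B^{1/2})\bigr)^2\ge\frac1{64m}.
\]
Integrating~\eqref{eq:psiprime}, we obtain $\psi(1/K)\le-T/(128mK)<-\eps$. This contradicts~\eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rd}]
\emph{The lower bound.} Let $X\in\{0,1\}$ have mean $\eps$, so that $D(X)=2\eps$. If $\E|X-Y|^2\le2\eps(1/2-\eps)$, then the conditional entropy of $X$ given $Y$ is
\[
\E\,\eta(\operatorname{Var}(X\mid Y))\le\eta(\eps-2\eps^2).
\]
By~\eqref{eq:eta}, $I(X;Y)\ge\eps^2\log(1/\eps)$. Rescaling $X$ gives the bound on $\alpha_1(\eps)$.

\smallskip
\noindent\emph{The upper bound.} Let $D(X)\le1$. We may assume that $\E X=0$ and, after decreasing $m$, that the support of $X$ spans $\R^m$. The independent coupling shows that $\E|X|^2\le1/2$. If $\E|X|^2\le1/2-\eps$, then $R_X(1/2-\eps)=0$. Otherwise every coupling satisfies $\E\ip{X_1}{X_2}\ge\E|X|^2-1/2\ge-\eps$, and Lemma~\ref{lem:localization} applies.

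Using an independent coin, set $Y=b_T(Y_T)$ with probability $4\eps$, and $Y=0$ otherwise. Then
\[
\E|X-Y|^2\le\frac{1-4\eps}2+\frac{4\eps}4=\frac12-\eps.
\]
By the data-processing inequality and~\eqref{eq:localization},
\[
I(X;Y)\le4\eps\,I(X;Y_T)\le\eps T=200mK\eps^2\le Cm\eps^2\log(1/\eps).\qedhere
\]
\end{proof}

\section*{AI use disclosure}

The proofs and the text of this manuscript were produced by an AI system.

\end{document}
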